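\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}

\theoremstyle{definition}
\newtheorem{Defi}[Prop]{Definition}
\newtheorem{Exs}[Prop]{Examples}

\begin{document}

\title[Ideal classes of affine planes]{Ideal classes of affine planes
  over skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify the projective right ideals of the polynomial ring
  $D[x,y]$ over an arbitrary skew field $D$. The non-free ones
  correspond to the similarity classes of pairs of square matrices
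  over $D$ whose commutator has rank one and which have no commuting
  subpair or quotient pair. The theorem holds more generally for
  filtered rings whose associated graded ring is a noetherian domain,
  generated in degree one, with the Hilbert function of $D[x,y]$. We
  also classify the domains which are Morita equivalent to $D[x,y]$.
\end{abstract}

\maketitle

\section{Introduction}

Serre's problem has a negative answer over skew fields. Ojanguren and
Sridharan~\cite{os:71} found a non-free projective right ideal of
$D[x,y]$ for every noncommutative skew field $D$, and similar ideals
exist in many other noncommutative rings~\cite{stafford:85}. This
leaves the problem of describing all isomorphism classes.

For $D$ of finite dimension over its centre the problem was taken up
by Parimala and Sridharan~\cite{ps:75}, who translated it into Galois
cohomology and obtained infinitely many classes for the real
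quaternions $\mathbb{H}$. For such $D$ only rank one matters, since
the projective modules of higher rank are free~\cite{ko:77}. Over
$\mathbb{H}$ the ideals were related to stable bundles on the complex
projective plane in~\cite{kps:81}. We refer to~\cite{lam:06} for
further work, including that of Swan. As far as we know, no
classification has been given for a general skew field.

The analogous problem for the complex Weyl algebra is solved. After
work of Cannings and Holland~\cite{ch:94} and Le
Bruyn~\cite{lebruyn:95}, Berest and Wilson~\cite{bw:00,bw:02}
identified its ideal classes with Calogero-Moser pairs of matrices.
Other noncommutative planes over a central ground field are treated
in~\cite{dv:05,ns:07}. Here we work with \emph{affine planes} over a
skew field $D$ (Definition~\ref{def:plane}). The variables need not
commute with $D$ or with each other, and $D$ may have any
characteristic and infinite dimension over its centre. We
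\begin{itemize}
\item classify the projective right ideals of every affine plane by
  finite dimensional representations in which the defining relation
  fails by a map of rank one (Theorem~\ref{thm:main});
\item make this explicit for $D[x,y]$ in terms of pairs of matrices,
  and show that all sizes occur if $D$ is noncommutative
  (Theorem~\ref{thm:poly});
\item determine the invertible $D[x,y]$-bimodules and classify the
  domains which are Morita equivalent to $D[x,y]$
  (Theorem~\ref{thm:morita}).
\end{itemize}
As in~\cite{lebruyn:95,bw:02} we pass to a graded ring with a central
element of degree one. We then use Horrocks' description of a bundle
on a plane as the second syzygy of a module of finite
length~\cite{horrocks:64}. The action of the central element allows us
to reconstruct this module from two of its components. The argument
needs neither a splitting field nor sheaf cohomology.

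\section{Affine planes}

Let $D$ be a skew field. Modules are right modules unless stated
otherwise. Unadorned tensor products and dimensions are taken over
$D$. We write $E^{\ast}$ for the dual of a module $E$ with values in
the ring, and $E(d)_n=E_{n+d}$ if $E$ is graded.

\begin{Defi}\label{def:plane}
  An \emph{affine plane} over $D$ is a ring $R$ with an exhaustive
  ring filtration $D=R_0\subset R_1\subset\dots$ such that $S=\gr R$
  is a left and right noetherian domain, generated by $S_0$ and $S_1$,
  and each $S_n$ has dimension $n+1$ over $D$ on both sides.
\end{Defi}

Thus $M=S_1$ is a tame bimodule of dimension type $(2,2)$.

\begin{Exs}
  Filtered by total degree, the following rings are affine planes: the
  polynomial ring $D[x,y]$; the Weyl algebra over $D$, with $xy-yx=1$;
  the quantum planes, with $xy=qyx$ for a central $q\neq 0$; and the
  Ore extensions $D[x][y;\sigma,\delta]$, where $x$ is central,
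  $\sigma$ is an automorphism and $\delta$ a $\sigma$-derivation of
  $D$.
\end{Exs}

Fix an affine plane $R$. It is a noetherian domain and so has a
quotient skew field $Q$. Since $S$ is a domain, the degree given by
the filtration extends to $Q$, with $\deg(qq')=\deg q+\deg q'$. The
Rees ring $T=\bigoplus_{n\geq 0}R_nz^n$ is a noetherian domain in
which $z$ is central of degree one. For a graded $T$-module $E$ we put
$$\overline{E}=E/Ez,\qquad E^{\circ}=E/E(z-1),$$
so that $\overline{T}=S$ and $T^{\circ}=R$. The functor $E\mapsto
E^{\circ}$ is exact, and $E^{\circ}=0$ if and only if each element of
$E$ is killed by a power of $z$. Finitely generated graded modules
over $S$ or $T$ have minimal free resolutions, and the generators of
the $i$-th term are counted by $\Tor_i(-,D)$.

We identify $T_1$ with $R_1$ and consider the bimodules
$$L=\ker(M\otimes M\rightarrow S_2),\qquad
J=\ker(R_1\otimes R_1\rightarrow R_2).$$
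The first has dimension one on both sides. The natural map
$J\rightarrow L$ is onto: a lift of an element of $L$ has a product
$r$ lying in $R_1$, and we can subtract $1\otimes r$. Its kernel is
$J_0=\{1\otimes r-r\otimes 1\mid r\in R_1\}$. We fix a \emph{defining
  relation}
$$\omega=\sum_i r_i\otimes s_i\in J\setminus J_0 .$$
Then $J=J_0+D\omega=J_0+\omega D$. The next two lemmas hold on both
sides.

\begin{Lem}\label{lem:homological}
  \textnormal{(1)} Each finitely generated graded $S$-module $B$ has a
  free resolution of length at most two. Moreover, $\Tor_1^S(B,D)$ is
  a subquotient of $B\otimes M$, and $\Tor_2^S(B,D)\simeq(\soc
  B)\otimes L$, with $L$ in degree two.

  \textnormal{(2)} The sequence $T\otimes J\rightarrow T\otimes
  T_1\rightarrow T\rightarrow D\rightarrow 0$ is exact. That is, $T$
  is the tensor ring of $T_1$ modulo the relations $J$.

  \textnormal{(3)} For finite dimensional graded modules $C$ over $S$
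  and $N$ over $T$ we have $\Ext^i_S(C,S)=0$ for $i\leq 1$ and
  $\Ext^i_T(N,T)=0$ for $i\leq 2$.
\end{Lem}
\begin{proof}
  (1) Write a generator of $L$ as $m_1\otimes n_1+m_2\otimes n_2$,
  where $m_1,m_2$ is a right basis of $M$. It is not a pure tensor,
  because $S$ is a domain. Hence $n_1,n_2$ is a left basis. In each of
  the complexes
  \begin{gather}
    0\rightarrow L\otimes S\rightarrow M\otimes S\rightarrow
    S\rightarrow D\rightarrow 0,\label{eq:right-res}\\
    0\rightarrow S\otimes L\rightarrow S\otimes M\rightarrow
    S\rightarrow D\rightarrow 0\label{eq:left-res}
  \end{gather}
  the first map is injective and the second has image $S_{+}$.
  Counting dimensions shows that both are exact. Now
  tensor~\eqref{eq:left-res} with $B$, and note that $bm_1\otimes
  n_1+bm_2\otimes n_2=0$ if and only if $bM=0$.

  (2) Let $T'$ be the tensor ring of $T_1$ modulo $J$. The relations
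  $J_0$ make $z$ central in $T'$. By~\eqref{eq:left-res} the
  surjection $T'\rightarrow T$ is bijective modulo $z$. As $z$ is
  regular in $T$, the kernel $I$ satisfies $I=Iz$, and so $I=0$.

  (3) By induction on the dimension we may assume $C=N=D$. The dual of
  the resolution~\eqref{eq:right-res} is $S\rightarrow
  S(1)^2\rightarrow S(2)$. The first map is injective. The second is
  $(s,s')\mapsto sn_1+s'n_2$ and has cokernel $D(2)$. Counting
  dimensions gives exactness in the middle. The claim for $T$ follows
  from $\Hom_T(D,T)=0$ and the change of rings isomorphism
  $\Ext_T^{i+1}(D,T)\simeq\Ext_S^i(D,S)(1)$.
\end{proof}

\begin{Lem}\label{lem:hull}
  Let $I$ be a non-zero graded one-sided ideal of $S$. Then $I$ has
  projective dimension at most one, $I^{\ast}$ is free of rank one,
  and $I^{\ast\ast}/I$ and $\Ext^1_S(I,S)$ are finite dimensional.
\end{Lem}
\begin{proof}
  The module $I$ is a first syzygy, and $I^{\ast}$ is a second syzygy
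  of rank one. This gives the first two claims. The inclusion
  $I\rightarrow I^{\ast\ast}$ induces an isomorphism of the duals.
  Hence $C=I^{\ast\ast}/I$ satisfies $\Ext^i_S(C,S)=0$ for $i\leq 1$,
  and the dual of its minimal resolution is a resolution of
  $C'=\Ext^2_S(C,S)\simeq\Ext^1_S(I,S)$. The Hilbert series of $C$ and
  $C'$ are therefore $p(t)/(1-t)^2$ and $p(t^{-1})/(1-t)^2$, where $p$
  is a Laurent polynomial with $p(1)=0$. For large $n$ we obtain $\dim
  C_n=-p'(1)$ and $\dim C'_n=p'(1)$. Both numbers must be zero.
\end{proof}

\section{Premodules and their curvature}

\begin{Defi}
  A \emph{premodule} is a finite dimensional right $D$-space $V$ with
  a $D$-linear map $V\otimes R_1\rightarrow V$, $u\otimes r\mapsto
  u\cdot r$, such that $u\cdot 1=u$. Its \emph{curvature} is the map
  $$c\colon V\rightarrow V,\qquad c(u)=\sum_i(u\cdot r_i)\cdot s_i .$$
  We call $V$ \emph{reduced} if $c$ has rank one, no proper
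  subpremodule contains $\im c$, and no non-zero subpremodule is
  contained in $\ker c$.
\end{Defi}

The relations $J_0$ act as zero on any premodule, and $J/J_0$ has
dimension one on both sides. Hence $c$ is semilinear with respect to
an automorphism of $D$. Its kernel and image are subspaces which do
not depend on the choice of $\omega$. By
Lemma~\ref{lem:homological}~(2) the premodules with $c=0$ are the
finite dimensional $R$-modules.

For a graded $T$-module $N$ we consider the graded $S$-modules
$$A(N)=\{u\in N\mid uz=0\},\qquad B(N)=N/Nz .$$

\begin{Defi}
  A finite dimensional graded $T$-module $N$ is \emph{balanced} if
  \begin{enumerate}
  \item[(a)] $A(N)$ is generated by one non-zero element of degree
    $-1$, and
  \item[(b)] $\soc B(N)$ has dimension one and lies in degree $-2$.
  \end{enumerate}
\end{Defi}

Let $N$ be balanced. Then $A(N)$ lies in degrees $\geq -1$ and $B(N)$
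in degrees $\leq -2$. So $z\colon N_n\rightarrow N_{n+1}$ is injective
for $n\leq -2$ and surjective for $n\geq -2$. The rule $(u\cdot
r)z=ur$ therefore makes $V(N)=N_{-2}$ a premodule. We call its
curvature the curvature of $N$.

\begin{Prop}\label{prop:balanced}
  The assignment $N\mapsto V(N)$ is a bijection from the isomorphism
  classes of balanced modules with non-zero curvature to the
  isomorphism classes of reduced premodules. Moreover, $\dim V(N)=\dim
  A(N)$.
\end{Prop}
\begin{proof}
  Let $N$ be balanced and $V=V(N)$. Powers of $z$ identify $N_n$ with
  a subspace $U_n$ of $V$ for $n\leq -2$, and with a quotient $V/W_n$
  for $n\geq -2$. Put $U_n=V$ for $n\geq -2$ and $W_n=0$ for $n\leq
  -1$. Then $N_n=U_n/W_n$ for all $n$. Since $z$ is central, each
  $r\in T_1$ acts in every degree by $u\mapsto u\cdot r$. In
  particular
  \begin{equation}\label{eq:compatible}
    U_n\cdot R_1\subseteq U_{n+1},\qquad
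    W_n\cdot R_1\subseteq W_{n+1}.
  \end{equation}
  The relation $\omega$ says that $c(U_n)\subseteq W_{n+2}$ for all
  $n$, which amounts to
  \begin{equation}\label{eq:relation}
    U_{-3}\subseteq\ker c,\qquad \im c\subseteq W_0 .
  \end{equation}
  We have $A(N)_n=W_{n+1}/W_n$ for $n\geq -1$ and $B(N)_n=U_n/U_{n-1}$
  for $n\leq -2$. Hence (a) and (b) say, respectively, that
  \begin{gather}
    \dim W_0=1,\qquad W_{n+1}=W_n\cdot R_1\quad(n\geq 0),
    \label{eq:W}\\
    \dim V/U_{-3}=1,\qquad
    U_{n-1}=\{u\in V\mid u\cdot R_1\subseteq U_n\}\quad(n\leq -3).
    \label{eq:U}
  \end{gather}
  Thus $\bigcup W_n$ is the smallest subpremodule containing $W_0$,
  and $\bigcap U_n$ is the largest one contained in $U_{-3}$. That $N$
  is finite dimensional means that these are $V$ and $0$. The
  dimension formula follows.

  If $c\neq 0$, both inclusions in~\eqref{eq:relation} are equalities.
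  Then $V$ is reduced, and it determines all $U_n$ and $W_n$, hence
  $N$.

  Conversely, let $V$ be reduced. Put $W_0=\im c$ and $U_{-3}=\ker c$,
  and define the other subspaces as above, using~\eqref{eq:W}
  and~\eqref{eq:U}. Then \eqref{eq:compatible} and~\eqref{eq:relation}
  hold. By Lemma~\ref{lem:homological}~(2) the space $N=\bigoplus
  U_n/W_n$ is a graded $T$-module. It is balanced by what we have just
  seen, and $V(N)=V$.
\end{proof}

Consider a minimal graded presentation of a finite dimensional module,
\begin{equation}\label{eq:presentation}
  0\rightarrow K\rightarrow G_1\rightarrow G_0\rightarrow
  N\rightarrow 0 .
\end{equation}
Let $\Omega$ be the image of $G_1$ in $G_0$, and let $Z$ be the kernel
of $\overline{G}_1\rightarrow\overline{G}_0$, a free $S$-module. Since
$z$ is regular on $\Omega$ and on $G_0$, there are exact sequences
$0\rightarrow\overline{K}\rightarrow\overline{G}_1\rightarrow
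\overline{\Omega}\rightarrow 0$ and $0\rightarrow
A(N)(-1)\rightarrow\overline{\Omega}\rightarrow\overline{G}_0$. They
combine to a natural exact sequence
\begin{equation}\label{eq:Z}
  0\rightarrow\overline{K}\rightarrow Z\rightarrow A(N)(-1)
  \rightarrow 0 .
\end{equation}

\begin{Prop}\label{prop:rank}
  Let $N$ be balanced. If its curvature is non-zero, then $Z\simeq S$
  as graded modules. Otherwise $Z$ has rank two.
\end{Prop}
\begin{proof}
  The map $\overline{G}_0\rightarrow B(N)$ is a projective cover. So
  $\overline{G}_1=F\oplus F'$, where $F\rightarrow\overline{G}_0$ is a
  minimal presentation of $B(N)$ and $F'$ maps to zero. By~(b) and
  Lemma~\ref{lem:homological}~(1), the module $F$ is generated in
  degrees $\leq -1$, and the kernel of $F\rightarrow\overline{G}_0$ is
  isomorphic to $S$. Hence $Z\simeq S\oplus F'$.

  By minimality $\overline{K}\subseteq\overline{G}_1S_{+}$, so that
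  $F'/F'S_{+}$ is a quotient of $Z/\overline{K}$. By~\eqref{eq:Z}
  and~(a), the module $F'$ is generated in degree zero. Its rank is
  thus the number of generators of $G_1$ in degree zero, that is,
  $\dim\Tor_1^T(N,D)_0$.

  We keep the notation of the preceding proof. By
  Lemma~\ref{lem:homological}~(2), $\Tor_1^T(N,D)_0$ is the homology
  of
  $$V\otimes J\longrightarrow V\otimes R_1\longrightarrow V/W_0 .$$
  The first map is induced by $u\otimes r\otimes s\mapsto(u\cdot
  r)\otimes s$, the second by the action. The image of $V\otimes J_0$
  is spanned by the elements $u\otimes r-(u\cdot r)\otimes 1$. It is
  therefore the kernel of the action $V\otimes R_1\rightarrow V$.
  Modulo this kernel, $u\otimes\omega$ maps to $c(u)$. So the homology
  is $W_0/\im c$, and the claim follows from $\dim W_0=1$.
\end{proof}

\section{The classification}

Up to isomorphism, the non-zero projective right ideals of $R$ are the
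finitely generated projective modules $P$ of rank one. We embed such a
module into $Q$, filter it by degree, and form the Rees module
$$\widetilde{P}=\bigoplus_{n\in\mathbb{Z}}
\{p\in P\mid\deg p\leq n\}z^n\subseteq Q[z,z^{-1}] .$$
There is $q\neq 0$ with $qP\subseteq R$. So up to a shift,
$\widetilde{P}$ is a right ideal of $T$, and $\gr
P=\widetilde{P}/\widetilde{P}z$ is a right ideal of $S$.

Two embeddings of $P$ differ by left multiplication with an element of
$Q$, which shifts all degrees by the same amount. By
Lemma~\ref{lem:hull} we can, and always will, choose the embedding so
that $(\gr P)^{\ast\ast}\simeq S$ as graded modules. Then
$\widetilde{P}$ depends only on the isomorphism class of $P$, and it
determines this class since $P\simeq\widetilde{P}^{\circ}$. We call
$$n(P)=\dim\bigl((\gr P)^{\ast\ast}/\gr P\bigr)$$
the \emph{colength} of $P$, and we put
$N(P)=\Ext^1_T(\widetilde{P}^{\ast},T)$.

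\begin{Thm}\label{thm:main}
  Let $R$ be an affine plane over a skew field. Then $P\mapsto
  V(N(P))$ is a bijection from the isomorphism classes of non-free
  projective right ideals of $R$ to the isomorphism classes of reduced
  premodules. The premodule attached to $P$ has dimension $n(P)$.
\end{Thm}
\begin{proof}
  Let $P$ be non-free. Identify $P^{\ast}$ with $\{q\in Q\mid
  qP\subseteq R\}$. A homomorphism $\widetilde{P}\rightarrow T$ of
  degree $n$ is left multiplication by an element $qz^n$ with $q\in
  P^{\ast}$ and $\deg q\leq n$. Hence $\widetilde{P}^{\ast}$ is the
  Rees module of the left module $P^{\ast}\subseteq Q$. The same
  argument on the other side, with $P^{\ast\ast}=P$, shows that
  $\widetilde{P}$ is reflexive.

  Since $z$ is regular on $\widetilde{P}^{\ast}$, the minimal
  resolution of this module reduces modulo $z$ to that of
  $\gr(P^{\ast})$. By Lemma~\ref{lem:hull} it has the form
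  $0\rightarrow G_0^{\ast}\rightarrow
  G_1^{\ast}\rightarrow\widetilde{P}^{\ast}\rightarrow 0$. Dualizing
  gives an exact sequence~\eqref{eq:presentation} with
  $K=\widetilde{P}$ and $N=N(P)$, in which $G_0\rightarrow N$ is a
  projective cover. The module $\widetilde{P}$ is torsion-free of rank
  one and not free, so it has no free summand. Hence $N\neq 0$, and
  $\widetilde{P}\subseteq G_1T_{+}$. Thus the presentation is minimal.

  Setting $z=1$ gives $N^{\circ}=\Ext^1_R(P^{\ast},R)=0$, so a power
  of $z$ kills $N$. Setting $z=0$ gives
  $$B(N)=\Ext^1_S(\gr(P^{\ast}),S),\qquad Z=\gr(P^{\ast})^{\ast}.$$
  By Lemma~\ref{lem:hull} the first module is finite dimensional, and
  the second is free of rank one. It follows that $N$ is finite
  dimensional. By~\eqref{eq:Z} so is $Z/\gr P$, and
  Lemma~\ref{lem:homological}~(3) yields $Z\simeq(\gr
  P)^{\ast\ast}\simeq S$. Therefore
  \begin{equation}\label{eq:A}
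    A(N)(-1)\simeq S/\gr P .
  \end{equation}
  Since $A(N)\neq 0$, this proves~(a). The resolution $0\rightarrow
  S\rightarrow\overline{G}_1\rightarrow\overline{G}_0\rightarrow
  B(N)\rightarrow 0$ shows that $\Tor_2^S(B(N),D)$ has dimension at
  most one and lies in degree zero. Since $\soc B(N)\neq 0$,
  Lemma~\ref{lem:homological}~(1) gives~(b). So $N$ is balanced. Its
  curvature is non-zero by Proposition~\ref{prop:rank}. By
  Proposition~\ref{prop:balanced} and~\eqref{eq:A} the premodule
  $V(N)$ is reduced and has dimension $n(P)$.

  The map is injective, because $V(N)$ determines $N$, and
  $\widetilde{P}$ is the second syzygy of $N$.

  For surjectivity, let $N$ be balanced with non-zero curvature, and
  take its minimal presentation~\eqref{eq:presentation}. By
  Proposition~\ref{prop:rank} and~\eqref{eq:Z}, $\overline{K}$ is a
  submodule of finite codimension in $Z\simeq S$. In particular the
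  ranks of $G_1$ and $G_0$ differ by one. The exact sequence
  $0\rightarrow K^{\circ}\rightarrow G_1^{\circ}\rightarrow
  G_0^{\circ}\rightarrow 0$ shows that $P=K^{\circ}$ is projective of
  rank one.

  As $z$ is regular on $K$, the spaces $K_n$ embed into $P$ and form a
  filtration whose Rees module is $K$. For $0\neq p\in P$ let $\nu(p)$
  be the least $n$ with $p\in K_n$. Since $\overline{K}\subseteq S$
  and $S$ is a domain, we have $\nu(pr)=\nu(p)+\deg r$ for $0\neq r\in
  R$. Any two non-zero elements of $P\subseteq Q$ have a common
  non-zero right multiple, so $\nu-\deg$ is constant. Hence $K$ is a
  shift of $\widetilde{P}$. The shift is zero because
  $\overline{K}^{\ast\ast}\simeq S$. Finally,
  Lemma~\ref{lem:homological}~(3) shows that $0\rightarrow
  G_0^{\ast}\rightarrow G_1^{\ast}\rightarrow K^{\ast}\rightarrow 0$
  is exact. Thus $N(P)\simeq N$. This module is non-zero, so $P$ is
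  not free.
\end{proof}

\begin{Exs}
  (1) Let $R$ be the Weyl algebra over $D$. A premodule is a pair of
  linear maps $Xu=u\cdot x$ and $Yu=u\cdot y$. Up to sign its
  curvature is $XY-YX+1$. If $D$ is a field of characteristic zero,
  taking traces shows that every pair with curvature of rank one is
  reduced. For $D=\mathbb{C}$ we recover the parametrization
  of~\cite{bw:00}. Theorem~\ref{thm:main} extends it to all $D$.

  (2) Let $D=\mathbb{F}_{q^m}$, and let $R$ be the Ore extension in
  which $x$ is central and $dy=yd^q$ for $d\in D$. Now $X$ is linear,
  $Y$ is semilinear, and $c=XY-YX$. In dimension one we have $Xu=au$
  and $Yu=bu^q$. The curvature is non-zero if and only if $b\neq 0$
  and $a\notin\mathbb{F}_q$. A change of basis multiplies $b$ by a
  $(q-1)$-st power. So there are exactly $(q^m-q)(q-1)$ ideal classes
  of colength one.
\end{Exs}

\section{The polynomial case}

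From now on let $R=D[x,y]$, so that $T=D[x,y,z]$. We take
$\omega=y\otimes x-x\otimes y$. A premodule of dimension $n$ is then a
pair $(X,Y)$ of $n\times n$-matrices acting on the right vector space
$V=D^n$, and $c=XY-YX$. The pair is reduced if $XY-YX$ has rank one,
its image lies in no proper invariant subspace, and its kernel
contains no non-zero invariant subspace. In that case we write
$$XY-YX=vw,\qquad v\colon D\rightarrow V,\quad w\colon V\rightarrow D,$$
and form the following complex, known from the construction of
instantons~\cite{donaldson:84}:
\begin{gather}
  V\otimes R\stackrel{\alpha}\longrightarrow(V\oplus V\oplus D)\otimes
  R\stackrel{\beta}\longrightarrow V\otimes R,\label{eq:monad}\\
  \alpha=\begin{pmatrix}Y-y\\ x-X\\ -w\end{pmatrix},\qquad
  \beta=\begin{pmatrix}X-x & Y-y & v\end{pmatrix}.\notag
\end{gather}
Up to isomorphism it does not depend on the choice of $v$ and $w$. Put
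$P(X,Y)=\ker\beta/\im\alpha$.

\begin{Thm}\label{thm:poly}
  Let $D$ be any skew field.

  \textnormal{(1)} The assignment $(X,Y)\mapsto P(X,Y)$ is a bijection
  from the simultaneous similarity classes of reduced pairs of size
  $n\geq 1$ to the isomorphism classes of projective right ideals of
  $D[x,y]$ of colength $n$. The ideals of colength zero are free.

  \textnormal{(2)} If $D$ is not commutative, every colength occurs.
\end{Thm}
\begin{proof}
  (1) Let $N$ be the balanced module of a reduced pair $(X,Y)$, with
  minimal presentation~\eqref{eq:presentation}. By
  Theorem~\ref{thm:main} it suffices to show $P(X,Y)\simeq K^{\circ}$.
  Note that $K$ lies in positive degrees, since $\overline{K}$ is a
  proper graded right ideal of $S$.

  On $V\otimes T$ put $\xi=Xz-x$ and $\eta=Yz-y$. Then
  $\xi\eta-\eta\xi=z^2vw$. We homogenize~\eqref{eq:monad} to
  \begin{gather*}
    V\otimes T(-1)\stackrel{\widetilde{\alpha}}\longrightarrow
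    (V\oplus V\oplus D)\otimes T
    \stackrel{\widetilde{\beta}}\longrightarrow V\otimes T(1),\\
    \widetilde{\alpha}(u)=(\eta u,-\xi u,-zwu),\qquad
    \widetilde{\beta}(u_1,u_2,t)=\xi u_1+\eta u_2+zvt .
  \end{gather*}
  The cokernel $C$ of $\widetilde{\beta}$ maps onto
  $N^{+}=\bigoplus_{n\geq -1}N_n$. For $n\geq -1$ the map
  $V\rightarrow C_n$, $u\mapsto uz^{n+1}$, is onto. Its kernels $W'_n$
  satisfy $\im v\subseteq W'_0$ and $W'_n\cdot R_1\subseteq W'_{n+1}$.
  So $W_n\subseteq W'_n$ by~\eqref{eq:W}, and $C\simeq N^{+}$.

  Next we lift the inclusion $N^{+}\rightarrow N$ to the
  presentations. Consider
  $$\beta'=(\xi\ \ \eta)\colon(V\oplus V)\otimes T(1)\rightarrow
  V\otimes T(2).$$
  The natural map $V\otimes T(2)\rightarrow N$ kills $\im\beta'$.
  Hence it lifts to a chain map $(f_1,f_0)$ from $\beta'$ to
  $G_1\rightarrow G_0$. For $u\in V$ put $\kappa(u)=(\eta u,-\xi u)$,
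  an element of degree zero with $\beta'\kappa(u)=z^2vw(u)$. Choose
  $u_0\in V$ with $w(u_0)=1$, and define
  $$g(u_1,u_2,t)=z(u_1,u_2)+\kappa(u_0)t .$$
  Then $\beta'g=z\widetilde{\beta}$. So $(f_1g,f_0z)$ is the desired
  lift, and it induces a map
  $\varphi\colon\ker\widetilde{\beta}\rightarrow K$.

  For $u\in V$ we have $g\widetilde{\alpha}(u)=z\kappa(u')$, where
  $u'=u-u_0w(u)\in\ker w$. Since $\beta'\kappa(u')=0$, we get
  $f_1\kappa(u')\in K_0=0$. Therefore $\varphi\widetilde{\alpha}=0$.

  The space $\Tor_2^T(N/N^{+},D)$ is a subquotient of
  $(N/N^{+})\otimes J$ and so lies in degrees $\leq 0$. On the other
  hand, $\Tor_2^T(N,D)=K/KT_{+}$ lies in positive degrees. By the long
  exact sequence, $\Tor_2^T(N^{+},D)\rightarrow K/KT_{+}$ is onto. The
  source is a subspace of $\ker\widetilde{\beta}\otimes_TD$, and the
  map is induced by $\varphi$. So $\varphi$ is onto by Nakayama's
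  lemma. Setting $z=1$ we see that $\beta$ is onto, and we obtain a
  surjection $P(X,Y)\rightarrow K^{\circ}$.

  The cokernel of $\alpha^{\ast}$ is the left $R$-module generated by
  $V^{\ast}$ with the relations $x\lambda=\lambda X$,
  $y\lambda=\lambda Y$ and $w=0$. It is thus a quotient of $V^{\ast}$
  by a subspace which contains $w$ and is stable under $X$ and $Y$.
  The annihilator of this subspace is an invariant subspace of $\ker
  w$, hence zero. So $\alpha^{\ast}$ is onto and $\alpha$ is a split
  monomorphism. Consequently $P(X,Y)$ is projective of rank one, and
  the surjection onto $K^{\circ}$ is bijective.

  (2) Choose $a,b\in D$ with $ab\neq ba$. On the basis $e_1,\dots,e_n$
  put
  \begin{equation}\label{eq:companion}
    Xe_i=e_{i+1}\quad(i<n),\qquad Xe_n=e_1a,\qquad
    Ye_i=e_ib\quad(i\leq n).
  \end{equation}
  The commutator kills $e_1,\dots,e_{n-1}$ and maps $e_n$ to
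  $e_1(ab-ba)$. The vector $e_1$ generates $V$ under $X$, and every
  non-zero vector is moved out of the kernel by a power of $X$. So the
  pair is reduced.
\end{proof}

\begin{Cor}
  Let $D$ have finite dimension over its centre. Then the free modules
  and the modules $P(X,Y)$, one for each similarity class of reduced
  pairs, form a complete list without repetitions of the finitely
  generated projective $D[x,y]$-modules.
\end{Cor}
\begin{proof}
  For such $D$, all finitely generated projective $D[x,y]$-modules of
  rank at least two are free by~\cite{ko:77}.
\end{proof}

\begin{Cor}
  Let $D\subseteq E$ be skew fields. Extension of scalars to $E[x,y]$
  preserves the colength. In particular, a non-free projective right
  ideal stays non-free.
\end{Cor}
\begin{proof}
  A pair with commutator $vw\neq 0$ is reduced if and only if the
  vectors $f(X,Y)v$ span $V$ and the forms $wf(X,Y)$ span $V^{\ast}$,
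  where $f$ runs through all words. These conditions and the split
  complex~\eqref{eq:monad} are compatible with extension of scalars.
\end{proof}

\begin{Exs}
  (1) A reduced pair of size one is a pair of elements with $ab\neq
  ba$. Taking $w=1$ and cancelling the third summand
  in~\eqref{eq:monad}, we get
  $$P(a,b)\simeq\{(f,g)\in R^2\mid(x-a)f+(y-b)g=0\}.$$
  So the modules of~\cite{os:71} are exactly those of colength one.
  Two of them are isomorphic if and only if the pairs are conjugate in
  $D$.

  (2) For $D=\mathbb{H}$ such a conjugacy class is given by the real
  parts of $a$ and $b$ and by the Gram matrix of their pure parts,
  which can be any positive definite $2\times 2$-matrix. This is a
  family with five real parameters; compare~\cite{ps:75,kps:81}.
\end{Exs}

\section{Morita equivalence}

We keep $R=D[x,y]$ and denote the centre of $D$ by $k$. The results of
this section are analogues of those of Stafford~\cite{stafford:87} and
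of Berest and Wilson~\cite{bw:00} for the Weyl algebra.

We call two pairs \emph{equivalent} if they are related by a sequence
of the following operations: simultaneous similarity; applying an
automorphism of $D$ to all entries; interchanging $X$ and $Y$; and
replacing $Y$ by $\lambda Y+p(X)$, where $0\neq\lambda\in k$ and $p\in
k[x]$. All of them take reduced pairs to reduced pairs of the same
size.

\begin{Lem}\label{lem:twist}
  Two reduced pairs are equivalent if and only if their modules are
  isomorphic up to a twist by a ring automorphism of $R$.
\end{Lem}
\begin{proof}
  An automorphism of $R$ preserves the units, hence $D$, and it
  preserves the centre $k[x,y]$. So it is composed of an automorphism
  of $D$ and a $k$-automorphism of $k[x,y]$. By~\cite{vanderkulk:53}
  the latter are generated, over any field, by the interchange of $x$
  and $y$ and the substitutions $(x,y)\mapsto(x,\lambda y+p(x))$.
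  Twisting $P(X,Y)$ means applying the automorphism to the entries of
  $\alpha$ and $\beta$. We show that each generator acts by the
  corresponding operation.

  This is clear for automorphisms of $D$. The interchange gives, after
  permuting the first two summands and changing the sign of $\alpha$,
  the complex of $(Y,X)$ formed with $v$ and $-w$. For the
  substitution, write $p(X)-p(x)=h(X-x)$, where $h$ is a polynomial in
  $X$ and $x$ over $k$. Put $Y'=\lambda^{-1}(Y-p(X))$. Then
  $$Y-\lambda y-p(x)=\lambda(Y'-y)+h(X-x).$$
  After the change of coordinates $(u_1,u_2,t)\mapsto(u_1+hu_2,\lambda
  u_2,t)$ and division of $\alpha$ by $\lambda$, we obtain the complex
  of $(X,Y')$ formed with $v$ and $\lambda^{-1}w$.
\end{proof}

\begin{Prop}\label{prop:picard}
  Every invertible $R$-bimodule is free of rank one as a right module.
  Hence it is $R$ twisted by a ring automorphism.
\end{Prop}
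\begin{proof}
  Let $P$ be invertible. As a right module it is projective and
  uniform, so it has rank one. Suppose that it is not free. The
  bimodule induces an automorphism of the centre $k[x,y]$. After a
  twist by a $k$-automorphism of $k[x,y]$ we may assume that $x$ and
  $y$ act in the same way on both sides.

  Write $\ell(q)\in\gr Q$ for the leading term of $q\in Q$; here $\gr
  Q$ is the graded quotient ring of $S=D[x,y]$. Multiplying $P$ on the
  left, we arrange that $(\gr P)^{\ast\ast}=S$ inside $\gr Q$. The
  left action is an isomorphism
  $$\varepsilon\colon R\rightarrow\End(P)=\{q\in Q\mid qP\subseteq P\}$$
  which fixes $x$ and $y$. For $q\in\End(P)$ the element $\ell(q)$
  preserves $\gr P$ and hence its bidual, so $\ell(q)\in S$. In
  particular the units of $\End(P)$ have degree zero, and
  $d\mapsto\ell(\varepsilon(d))$ embeds $D$ into itself. Let $D'$ be
  the image. Then $\ell(\varepsilon(r))$ is obtained by applying this
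  embedding to the coefficients of $\ell(r)$, so it lies in $D'[x,y]$.

  The ring $\End(P)$ contains $pRq$ for non-zero $p\in P$ and $q\in
  P^{\ast}$. Hence every element of $Q$ is a fraction
  $\varepsilon(r)\varepsilon(s)^{-1}$. For $0\neq d\in D$ this gives
  an equation $d\,\ell(\varepsilon(s))=\ell(\varepsilon(r))$, and
  comparing coefficients yields $d\in D'$. After twisting the left
  action by an automorphism of $D$ we may therefore assume
  $\ell(\varepsilon(d))=d$ for all $d\in D$.

  Now $D$ acts from the left by graded endomorphisms on
  $\widetilde{P}$, hence on $N=N(P)$ and on $V=V(N)$. This action
  commutes with $X$ and $Y$. By the naturality of~\eqref{eq:A}, the
  line $W_0=A(N)_{-1}$ is isomorphic to $D$ as a bimodule. So it is
  spanned by a vector in
  $$V_0=\{u\in V\mid du=ud\ \text{for all}\ d\in D\}.$$
  The $k$-space $V_0$ is stable under $X$ and $Y$. It spans $V$
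  because the pair is reduced. A shortest $D$-linear relation between
  vectors of $V_0$, with one coefficient equal to $1$, has central
  coefficients, as one sees by taking commutators with $D$. Thus
  $V=V_0\otimes_kD$, and $(X,Y)$ is a reduced pair over the field $k$.
  But projective ideals of the factorial ring $k[x,y]$ are free, so by
  Theorem~\ref{thm:main} no such pair exists.
\end{proof}

\begin{Thm}\label{thm:morita}
  The domains which are Morita equivalent but not isomorphic to
  $D[x,y]$ are exactly the rings $\End P(X,Y)$, where $(X,Y)$ is a
  reduced pair. Two of these rings are isomorphic if and only if the
  pairs are equivalent. In particular the size of the pair is an
  invariant of the ring, and for noncommutative $D$ it takes all
  positive values.
\end{Thm}
\begin{proof}
  The rings Morita equivalent to $R$ are the noetherian rings
  $\End(P)$ with $P$ a progenerator. If $\End(P)$ is a domain, it is
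  uniform as a module over itself, so $P$ is uniform and has rank one.
  Conversely, let $P$ be projective of rank one. Then
  $\End(P)\subseteq Q$ is a domain. The trace ideal of $P$ is non-zero
  and idempotent, and like every ideal of $R$ it is extended from
  $k[x,y]$. So it equals $R$, and $P$ is a progenerator.

  By Morita theory, two progenerators have isomorphic endomorphism
  rings if and only if they differ by tensoring with an invertible
  bimodule. The claims now follow from Proposition~\ref{prop:picard},
  Lemma~\ref{lem:twist} and Theorem~\ref{thm:poly}.
\end{proof}

\begin{Exs}
  (1) Any two noncommuting real quaternions are carried to $(i,j)$ by
  a real affine substitution and a conjugation. So all ideals of
  colength one in $\mathbb{H}[x,y]$ have isomorphic endomorphism
  rings.

  (2) For the complex Weyl algebra the size determines the
  endomorphism ring~\cite{bw:00}. For $D[x,y]$ this fails whenever $D$
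  is not commutative. Indeed, let $ab\neq ba$ and
  $$X=\begin{pmatrix}0&a\\ 1&0\end{pmatrix},\qquad
  Y=\begin{pmatrix}0&ba\\ b&0\end{pmatrix},\qquad
  XY-YX=\begin{pmatrix}ab-ba&0\\ 0&0\end{pmatrix}.$$
  This pair is reduced, and its commutator is not nilpotent. The
  pair~\eqref{eq:companion} of size two has a nilpotent commutator.
  Equivalence preserves this property, so the two endomorphism rings
  are not isomorphic.
\end{Exs}

\end{document}
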